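# The geodesic rule for the non-cyclic geometric phase beyond two levels

Claude

*Autonomous unpublished manuscript*

**The geodesic rule gives the geometric phase of an open trajectory as the flux enclosed when the trajectory is closed by a shortest geodesic. It has been confirmed on the Bloch sphere of a two-level system. With more levels, and with the geodesic drawn inside the accessible family of states, its range of validity has been unknown. Here we determine this range for all analytic two-parameter families with nonzero Berry curvature, in any finite-level system. The rule holds exactly when the parameter surface has constant curvature and the phase is a finite sum of two-level phases of an explicit form. A phase proportional to area, even on a small patch, is therefore an integer multiple of the SU(2) phase. For holomorphic families of any dimension, we find the leading violation and show that the rule holds exactly on locally symmetric spaces. Finally, we propose a three-level test in which the violation reaches π/4.**

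The geometric phase (GP) [1,2] does not require a system to return to its initial state [3–5]. For two levels, it is minus half the solid angle between the trajectory and the shortest great-circle arc joining its ends. Zhou, Margalit, Moukouri, Meir and Folman verified this geodesic rule, with its sign change and π jump, in a matter-wave interferometer [6]. The jump has since been used for metrology [7], and the choice of geodesic between antipodal states has been clarified [8]. These works concern two levels.

With more levels, one can still close the trajectory by a geodesic of the full projective Hilbert space [3]. That curve generally leaves the family of states reached by the controls, so it bounds no region of the parameter space. Rabei, Arvind, Mukunda and Simon therefore asked when geodesics *within* a family can be used instead [9]. They showed that this works for coherent and centred Gaussian states. Their null phase curves, along which no GP accumulates, were studied further in [10]. The rule also holds for coherent states on Hermitian symmetric spaces [11,12], and Berceanu asked which other coherent-state manifolds share it [12]. In general, overlap phases contain information beyond the quantum metric and Berry curvature [13]. To our knowledge, no classification has been obtained without assuming a symmetry group.

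In this work we give necessary and sufficient conditions, with no symmetry assumption. The results are theoretical, and the proofs are in the supplementary materials.

Let $|x\rangle$ be normalized states labelled by a connected manifold $M$, with projectors $\rho_x$. Let $h$ be a Riemannian metric on $M$, for example the quantum metric. We assume throughout that $\rho$ and $h$ are real-analytic. Put $A=\mathrm{Im}\langle x|d|x\rangle$ and $F=dA$. For a trajectory $\mathcal C$ from $x$ to $y$, the GP is the total phase minus the dynamical phase [5]:

$$\Phi_G[\mathcal C]=\arg\langle x|y\rangle-\int_{\mathcal C}A=-\int_\Sigma F+\Phi_G[\mathcal G].\tag{1}$$

Here $\mathcal G$ is the shortest geodesic from $x$ to $y$, and $\partial\Sigma=\mathcal C-\mathcal G$. We say that the *geodesic rule holds* if every point has a neighbourhood in which $\Phi_G[\mathcal G]=0$. By analyticity, it suffices that this be true on one open set.

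By Beltrami's theorem, a surface has *projective charts*, in which geodesics are straight lines, exactly when its curvature is constant. In such a chart we write $X=(1,x^1,x^2)$.

**Theorem 1.** *Let $M$ be a surface, let the number of levels be finite, and let $F\not\equiv0$. The geodesic rule holds if and only if $h$ has constant curvature and, in a projective chart around each point, there are invertible real $3\times3$ matrices $L_1,\dots,L_m$ such that all short trajectories satisfy*

$$\Phi_G[\mathcal C]=-\frac12\sum_{j=1}^m\Omega_j[\mathcal C],\qquad \mathbf n_j(x)=\frac{L_jX}{|L_jX|}.\tag{2}$$

*Here $\Omega_j$ is the oriented solid angle between the path of $\mathbf n_j$ and the shortest great-circle arc joining its ends.*

The rule tested in [6] is thus the only building block, although the Hilbert space need not be a tensor product. Equation (2) differs from the Majorana representation [14], which applies to every evolution and includes correlations between its Bloch vectors. Here there are no correlation terms, and each $\mathbf n_j$ maps all geodesics to great circles.

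Every list $L_1,\dots,L_m$ occurs, even if $h$ is required to be the quantum metric. Replacing geodesics by other closing curves gives no new local solutions (S.5). The hypotheses on the levels and on $F$ are both needed: oscillator coherent states obey a planar area law [9], and real states obey the rule for every metric.

**Corollary 1.** *Suppose that, on some patch of a surface of finite-level states, the GP equals $-c$ times the area between trajectory and geodesic, with $c\ne0$. Then the curvature is a constant $\kappa>0$, and $c=k\kappa/2$ for an integer $k$.*

The monopole charge is therefore quantized by data on an arbitrarily small patch. No finite-level system reproduces a planar or hyperbolic area law exactly.

**Corollary 2.** *If the rule holds in the setting of Theorem 1 and $M$ is closed, then $M$ is a round sphere. With $X$ the unit position vector, Eq. (2) holds modulo π for every trajectory whose ends are neither antipodal nor orthogonal.*

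In particular, the rule fails on the Brillouin torus for every analytic finite-orbital band with $F\not\equiv0$, whichever analytic metric is used.

With more parameters, we obtain a complete answer for holomorphic families. These are complex manifolds holomorphically immersed in projective Hilbert space. Their quantum metric is Kähler. We write $J$ for its complex structure and $H$ for its holomorphic sectional curvature, so that $H=4$ for a two-level system.

**Theorem 2.** *Consider a holomorphic family with its quantum metric, in a Hilbert space of finite or infinite dimension. A geodesic of length $s$ with unit initial velocity $v$ has*

$$\Phi_G[\mathcal G]=\frac{s^5}{480}\,(\nabla_{Jv}H)(v)+O(s^6).\tag{3}$$

*The geodesic rule holds if and only if the metric is locally symmetric.*

Sufficiency is essentially known [11,12]. Necessity answers Berceanu's question, without assuming homogeneity.

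As an outlook, we describe a test with the method of [6]. Take three equally spaced Zeeman levels and the unnormalized family

$$|0\rangle+\sqrt{10}\,z|1\rangle+\sqrt5\,z^2|2\rangle,\qquad z=e^{r+i\phi}.$$

Its quantum metric is $w(r)(dr^2+d\phi^2)$, where $w$ is the variance of the level index. The derivative $w'$ is twice the third central moment. At $r=0$ the populations are in the ratio $1:10:5$, the mean is $5/4$, and the third central moment vanishes. This latitude is therefore a geodesic. A gradient pulse moves one wave packet along it relative to the other, and Eq. (1) gives

$$\Phi_G=\arctan\frac{2\sin\Delta\phi}{5+3\cos\Delta\phi}-\frac{\Delta\phi}{4}=-\frac{\Delta\phi^5}{1024}+\cdots.\tag{4}$$

If the rule held, analyticity would force the GP of every geodesic arc to vanish modulo π. Instead, $\Delta\phi=\pi$ gives $-\pi/4$, at an ideal visibility of $1/4$. The classification of non-holomorphic families with three or more parameters remains open.

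## Supplementary materials

We use the Pancharatnam phase of three nearby states,

$$\Theta(x,y,z)=\arg\operatorname{tr}(\rho_x\rho_y\rho_z).$$

In the gauge $\langle x_0|x\rangle>0$ we have $\arg\langle x|y\rangle=\Theta(x_0,x,y)$. Hence $\Theta$ determines $A$ in this gauge, and so determines $F$ and $\Phi_G$. The rule says that $\arg\langle x|y\rangle$ is additive along geodesics. Equivalently, $\Theta$ vanishes for three points on one geodesic [9].

The "if" part of Theorem 1 holds because each $\mathbf n_j$ maps lines to great circles. Sections S.1–S.4 prove the converse. We use resolution of singularities, Stein factorization, basic real algebraic geometry [15], and two further results:

- **Bertini** [16, Theorem 3.3.1]. Under a dominant morphism from an irreducible complex variety to $\mathbb P^2$, the preimage of a general line is irreducible.
- **Rosenlicht** [17]. A nowhere vanishing regular function on a product of two irreducible complex varieties has the form $f(x)g(y)$.

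### *S.1 Reduction to an algebraic family*

Choose a geodesically convex coordinate neighbourhood $U$ on which the rule holds, $F\neq0$, and no overlap vanishes. Let $Z$ be the real Zariski closure of $\rho(U)$ in the Hermitian matrices. It is irreducible because $\rho$ is analytic, and it consists of rank-one projectors $\tau=|\tau\rangle\langle\tau|$. Choose $o\in U$ such that $\rho_o$ is a nonsingular point of $Z$.

For $\tau\in Z$, define a one-form $b_\tau$ and a vector field $V_\tau$ on $U$ by

$$b_\tau=\mathrm{Im}\operatorname{tr}(\rho\,\tau\,d\rho)=|\langle\tau|x\rangle|^2\big(d\arg\langle\tau|x\rangle-A\big),\qquad F(V_\tau,\cdot)=2b_\tau .$$

Both are linear in $\tau$. With $D_i=\partial_i-iA_i$ and $\psi=|x\rangle$, we have $F_{ij}=2\,\mathrm{Im}\langle D_i\psi|D_j\psi\rangle$. Expanding $|y\rangle$ about $x$ therefore gives

$$V_{\rho_y}(x)=y-x+O(|y-x|^2).\tag{S1}$$

By the rule, $b_{\rho_y}$ vanishes along geodesics through $y$. In two dimensions this makes $V_{\rho_y}$ tangent to them. Thus

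$$V_\tau\wedge\nabla_{V_\tau}V_\tau=0\tag{S2}$$

for all $\tau\in\rho(U)$. At each fixed $x$, Eq. (S2) is polynomial in $\tau$, so it holds for all $\tau\in Z$. The nonconstant integral curves of every $V_\tau$ are therefore geodesics.

By Eq. (S1), there is a small closed disc about $o$ on which the Jacobian of $V_{\rho_o}$ has negative definite symmetric part, and on whose boundary the field points strictly inward. Both properties persist for $\tau$ near $\rho_o$. The flow of $V_\tau$ then contracts the disc to a unique zero $a(\tau)$. The map $a$ is analytic by the implicit function theorem, and $a(\rho_y)=y$.

The integral curve starting at $x$ is the geodesic from $x$ to $a=a(\tau)$. Integrating $b_\tau(V_\tau)=0$ along it and applying the rule gives

$$\arg\langle\tau|x\rangle-\arg\langle\tau|a\rangle=\int_a^xA=\arg\langle a|x\rangle .$$

Hence $\mathrm{Im}\operatorname{tr}(\tau\rho_a\rho_x)=0$. This extends to all $x\in U$ by analyticity. By linearity, $\rho_x$ can then be replaced by any $\tau'\in Z$. So $\Theta(\tau,\rho_{a(\tau)},\tau')=0$ for $\tau,\tau'$ near $\rho_o$.

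Any four nearby states satisfy

$$\Theta(2,3,4)-\Theta(1,3,4)+\Theta(1,2,4)-\Theta(1,2,3)=0 .$$

It follows that replacing a vertex $\tau$ by $\rho_{a(\tau)}$ does not change $\Theta$.

Now cut $Z$ transversally at $\rho_o$ by an affine subspace, so that the intersection is a surface tangent to $\rho(U)$. The map $a$ is locally invertible on this surface. Its inverse is a new family with the same $\Theta$. After shrinking $U$, we may therefore assume that **$\rho(U)$ is an open piece of a real algebraic surface**.

Let $S$ be a smooth irreducible projective model of its complexification, defined over $\mathbb R$, with conjugation $\sigma$. Shrinking again, we regard $U$ as an open set of real points of $S$. The matrix $\rho$ is rational on $S$, and $\rho_{\sigma x}=\rho_x^\dagger$.

### *S.2 The geodesics are straight lines*

This step adapts Enriques's classical idea that a system of curves with one member through two general points is linear.

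For $x\in U$, the direction of $V_{\rho_y}(x)$ defines a rational map $f_x:S\dashrightarrow\mathbb P^1$ in the variable $y$. On $U$, it gives the initial direction of the geodesic from $x$ to $y$. Its fibres form a linear pencil $\Lambda_x$ without fixed components.

By Eq. (S1), blowing up $x$ produces an exceptional curve that is a section of $f_x$. Stein factorization then shows that the general fibre is connected. It is also smooth once $f_x$ is resolved. So all but finitely many members of $\Lambda_x$ are reduced and irreducible. Each such member with a real parameter is the Zariski closure of a geodesic through $x$.

Each geodesic lies in the zero set of a linear function of $\rho$ that is not identically zero on $S$. The closures of geodesics therefore have bounded degree in a fixed projective embedding. Call a geodesic *full* if its closure has the maximal degree $d$.

Members of every $\Lambda_x$ have degree at most $d$. Consequently, the closure of a full geodesic is a member of $\Lambda_x$ for each point $x$ on that geodesic. All but finitely many geodesics through such a point are then full.

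Take distinct points $x,x'$ on a full geodesic. The maps $f_x,f_{x'}$ are independent, since their level curves cross transversally off that geodesic. Their pencils are thus distinct and share a member, so they span a two-dimensional linear system $\mathcal N$.

For $x''\in U$ outside finitely many geodesics, the geodesics $xx''$ and $x'x''$ are distinct and full. Their closures belong to both $\Lambda_{x''}$ and $\mathcal N$. Hence $\Lambda_{x''}\subset\mathcal N$.

The system $\mathcal N$ defines a real rational map $p:S\dashrightarrow\mathbb P^2$. It is dominant because $f_x$ and $f_{x'}$ factor through it. It sends all but finitely many geodesics into lines. On a smaller $U$ it is a diffeomorphism, and by continuity it is a projective chart. Beltrami's theorem gives constant curvature on $U$, and analyticity extends this to $M$.

### *S.3 Zeros and poles of the phase factor*

Fix a vector $e$ with $e^\dagger\rho e\not\equiv0$. On $S\times S$ set

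$$K(x,y)=e^\dagger\rho_x\rho_ye,\qquad u(x,y)=\frac{K(x,y)}{K(y,x)}.$$

On $U\times U$, $u=\exp(2i\arg\langle x|y\rangle)$ in the gauge $|x\rangle\propto\rho_xe$. Also $K(x,x)=e^\dagger\rho_xe$ and $K(\sigma x,x)=\|\rho_xe\|^2$.

Delete finitely many curves, together with their conjugates, and shrink $U$ accordingly. We may then assume that $\rho$ is regular, that $e^\dagger\rho e$ has no zero, and that $p:S\to W$ is a finite unramified covering of a Zariski-open set $W\subset\mathbb P^2$.

Let $Y_k$ consist of the tuples $(\ell;x_1,\dots,x_k)$, where $\ell$ is a complex line and $p(x_i)\in\ell$. This variety is smooth, and its projection to the dual plane of lines is a submersion. Its general fibre $(p^{-1}\ell)^k$ is irreducible by Bertini, so $Y_k$ is irreducible. The real tuples from $U$ are Zariski dense in it. We therefore have:

1. $u(x,y)u(y,x)=1$, and $u(x,y)u(y,z)u(z,x)=1$ on $Y_3$.
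2. $u(\sigma x,\sigma y)=1/\overline{u(x,y)}$.
3. $u$ is regular and nonzero at $(x,x)$ and at $(\sigma x,x)$ for every $x\in S$.

Property 3 is where positivity of the inner product enters.

Over a general line, property 1 gives $u(x,y)=f(x)/f(y)$. Since $u$ is regular and nonzero on the diagonal, $f$ has no zeros or poles. The zeros and poles of $u$ on $Y_2$ thus lie over a curve in the dual plane. Let $\mathcal Q$ be the smallest such curve. It is conjugation invariant by property 2. From now on we omit its singular points and the finitely many lines that miss $W$.

If $t(\ell)=0$ is a reduced local equation of $\mathcal Q$, then locally $u=t^{\mu}$ times a nonvanishing function. The integer $\mu(\ell;x,y)$ is locally constant on the part of $Y_2$ over $\mathcal Q$. By property 1 it is antisymmetric in $x,y$, and

$$\mu(\ell;x,y)+\mu(\ell;y,z)+\mu(\ell;z,x)=0 .$$

Let $\nu(\ell,x)$ be the average of $\mu(\ell;x,y)$ over $y\in p^{-1}(w)$, where $w\in\ell\cap W$. This does not depend on $w$, because $\ell\cap W$ is connected. The function $\nu$ is locally constant, has zero average on each fibre of $p$, and satisfies

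$$\mu(\ell;x,y)=\nu(\ell,x)-\nu(\ell,y).\tag{S3}$$

Property 2 gives $\nu(\bar\ell,\sigma x)=-\nu(\ell,x)$. When $p(x)$ is real, both $x$ and $\sigma x$ lie over $\ell$, and property 3 gives $\nu(\ell,\sigma x)=\nu(\ell,x)$. Together,

$$\nu(\bar\ell,x)=-\nu(\ell,x)\quad\text{whenever }p(x)\text{ is real}.\tag{S4}$$

**Lemma.** *Each irreducible component $Q$ of $\mathcal Q$ is a smooth conic, defined over $\mathbb R$, with no real points. On its two lines through a general $p(x)$, $\nu$ takes the values $\pm k/2$, where $k$ is a positive integer depending only on $Q$.*

*Proof.* Through a general point pass $\deg Q$ distinct lines of $Q$. They cannot all give the same value of $\nu(\ell,x)$ for general $x$. If they did, the common value would be locally constant on a Zariski-open part of $S$, which is connected. It would then be constant, and zero by averaging, contradicting the minimality of $\mathcal Q$. In particular, $\deg Q\ge2$.

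Consider the pairs $(\ell,\ell')\in Q\times\bar Q$ of distinct lines that meet in $W$. They form a nonempty Zariski-open subset of an irreducible surface, hence a connected set. Because $\nu$ is locally constant and $p$ is a covering, the condition

$$\nu(\ell,x)+\nu(\ell',x)=0\quad\text{for all }x\text{ over }\ell\cap\ell'\tag{S5}$$

is both open and closed on this set. The pairs $(\ell,\bar\ell)$ form a totally real surface, so they are Zariski dense, and the set contains one of them. Its two lines meet at a real point, where Eq. (S4) gives Eq. (S5). Thus Eq. (S5) holds for every pair in the set.

Suppose $\bar Q\ne Q$ or $\deg Q\ge3$. Given two lines of $Q$ through a general point, there is a line of $\bar Q$ through it that differs from both. Equation (S5) then makes their values of $\nu$ equal, which we have excluded.

So $Q=\bar Q$ is an irreducible conic, and its two lines give opposite values. By connectedness, $|\nu|$ is a nonzero constant over $Q$. Both signs occur on a fibre of $p$, since the average is zero. Equation (S3) shows that $k=2|\nu|$ is an integer.

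Finally, a smooth real conic with one real point has infinitely many. We could then choose a real line $\ell\in Q$ that was not omitted, and a real point of $\ell\cap W$. There Eq. (S4) would give $\nu=0$, a contradiction. ∎

### *S.4 Identification of the two-level systems*

Each conic $Q$ of the Lemma is dual to a definite quadratic form. It therefore consists of the lines tangent to $(LX)\cdot(LX)=0$, for some invertible real $L$. Adjoin the finitely many functions $|LX|$ to the function field of $S$, and shrink $W$ as before. This creates no new conics and makes each $\mathbf n=LX/|LX|$ rational.

Put $\zeta=(n_1+in_2)/(1+n_3)$ and $\eta=(n_1-in_2)/(1+n_3)$. After further shrinking, these are local coordinates on $S$. The two-level state with Bloch vector $\mathbf n$ has the phase factor

$$u_L(x,y)=\frac{1+\eta_x\zeta_y}{1+\eta_y\zeta_x},$$

which satisfies properties 1–3. It has zeros and poles, all simple. The identity

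$$1+\mathbf n_x\cdot\mathbf n_y=\frac{2(1+\eta_x\zeta_y)(1+\eta_y\zeta_x)}{(1+\eta_x\zeta_x)(1+\eta_y\zeta_y)}$$

places them on $\mathbf n_x\cdot\mathbf n_y=-1$. There the Gram determinant of $\mathbf n_x,\mathbf n_y$ vanishes, so the line through $p(x)$ and $p(y)$ belongs to $Q$. The Lemma, applied to $u_L$, thus gives the single conic $Q$, with $\nu_L=\pm1/2$.

Over $Q$, the ratio $\nu/\nu_L=\pm k$ is the same for both lines through a general $p(x)$. It is therefore constant. Replacing $L$ by $-L$ reverses all two-level phases, so we may take the ratio to be $k$.

List each $L$ with its multiplicity $k$. By Eq. (S3), $u/\prod_ju_{L_j}$ has no zeros or poles on $Y_2$. The map $Y_2\to S\times S$ is an isomorphism off the codimension-two set $p(x)=p(y)$, so the quotient is regular and nonzero on $S\times S$. It equals 1 on the diagonal. Rosenlicht's theorem gives

$$u(x,y)=\frac{f(x)}{f(y)}\prod_ju_{L_j}(x,y).$$

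Multiplying around a triangle cancels $f$. By continuity from the diagonal, $\Theta$ is the sum of the two-level Pancharatnam phases. This proves Eq. (2) on $U$.

Overlapping projective charts differ locally by projective transformations, which preserve the form of $\mathbf n_j$. Each $\mathbf n_j$ is analytic throughout a chart. The identity therefore continues along chains of charts to every point of $M$. This completes the proof of Theorem 1. ∎

### *S.5 Consequences of the classification*

**Proof of Corollary 1.** The area law implies both the rule and $F=c\,d\mathrm{Area}$. In the standard projective chart for curvature $\kappa$, Eq. (2) gives

$$\frac{c}{(1+\kappa|x|^2)^{3/2}}=F_{12}=\sum_j\frac{\det L_j}{2|L_jX|^3}.\tag{S6}$$

Group the terms with proportional quadratic forms $q=|LX|^2$. Each group equals $k\sqrt{\det q}/(2q^{3/2})$ with $k\in\mathbb Z$. Continue Eq. (S6) analytically towards a general point of the complex conic $q=0$. If $k\neq0$, this group diverges while the others stay bounded. So $q$ must be proportional to $1+\kappa|x|^2$. Since $c\ne0$, exactly one group survives. Positivity of $q$ gives $\kappa>0$, and comparison gives $c=k\kappa/2$. ∎

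**Proof of Corollary 2.** If $\kappa\le0$, one projective chart covers the universal cover of $M$. The second equality in Eq. (S6) holds throughout it, and gives $\int|F|\le m\pi$. This is impossible, because $|F|\not\equiv0$ is invariant under an infinite deck group.

So $\kappa>0$, and Eq. (2) continues over the covering sphere. Each term of $F$ changes sign under the antipodal map, which excludes the projective plane. On the sphere, our family and the product of the two-level states have equal curvatures, so their connections can be identified. One overlap times the conjugate of the other is then real for nearby points, and hence everywhere by analyticity. This gives Eq. (2) modulo π. ∎

**Every list of matrices occurs.** Let $g$ be the quantum metric of $\bigotimes_j|\mathbf n_j(X)\rangle$ on the sphere. Choose a multiple $h$ of the standard metric with $h-g>0$. By Nash's analytic embedding theorem [18], $h-g$ is induced by an analytic map $t:S^2\to\mathbb R^N$. The real unit vector with components $N^{-1/2}\cos(\sqrt N t_i)$ and $N^{-1/2}\sin(\sqrt N t_i)$ has quantum metric $h-g$ and no local GP. Tensoring with it gives a finite-level family with quantum metric $h$ and phase (2).

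**Other closing curves.** Suppose no metric is given, but a regular smooth null phase curve passes in every direction through each point of a patch with $F\ne0$. In a parallel gauge along such a curve the overlaps are real, so $\mathrm{Im}\langle\dot\psi|\ddot\psi\rangle=0$. In coordinates,

$$F\big(\dot x,\ddot x+\Gamma(\dot x,\dot x)\big)=0,\qquad F_{il}\Gamma^l_{jk}=2\,\mathrm{Im}\langle D_i\psi|D_{(j}D_{k)}\psi\rangle .$$

In two dimensions, these curves are therefore the unparametrized geodesics of the analytic connection $\Gamma$. The derivation of Eq. (2) on $U$ used only the connection. So on a smaller patch the curves are straight in suitable coordinates, and Eq. (2) holds.

### *S.6 Holomorphic families*

We use Kähler normal coordinates [19,20]. Near any point, choose the gauge and coordinates so that the unnormalized state is $\psi(z)=e_0+\sum_iz^ie_i+\chi(z)$. Here $e_0,e_i$ are orthonormal, and $\chi=O(|z|^2)$ is orthogonal to them. Then $\langle\psi(0)|\psi(z)\rangle=1$, and

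$$\mathcal K=\log\|\psi\|^2=|z|^2+P_{22}+P_{32}+P_{23}+O(|z|^6).$$

The polynomial $P_{ab}$ has degree $a$ in $z$ and degree $b$ in $\bar z$. Moreover $P_{22}$ is real and $P_{23}=\overline{P_{32}}$. The metric is $\mathcal K_{i\bar j}$, and $A=\mathrm{Im}(\mathcal K_i\,dz^i)$.

The geodesic equation $\mathcal K_{k\bar l}\ddot z^k+\mathcal K_{ij\bar l}\dot z^i\dot z^j=0$ gives $z(s)=sv+s^3\alpha+s^4\beta+O(s^5)$, with

$$\alpha^l=-\tfrac13\partial_{\bar l}P_{22}(v),\qquad \beta^l=-\tfrac12\partial_{\bar l}P_{32}(v)-\tfrac16\partial_{\bar l}P_{23}(v).$$

Put $I=\mathrm{Im}\,P_{32}(v)$. By Euler's identity, $\bar v\cdot\alpha$ is real and $\mathrm{Im}(\bar v\cdot\beta)=-I/2$. Up to $O(s^5)$, the term $|z|^2$ contributes $-\tfrac32Is^4$ to $A(\dot z)$, and the higher terms contribute $(3-2)Is^4$. The total phase is zero in this gauge, so

$$\Phi_G=-\int A=\frac{I}{10}\,s^5+O(s^6).$$

The Christoffel symbols vanish at the origin. Up to $O(|z|^2)$, the curvature components are $-\mathcal K_{i\bar jk\bar l}$, and $H(v)=-2\mathcal K_{i\bar jk\bar l}v^i\bar v^jv^k\bar v^l$. At $z=\xi v$, the part of $H(v)$ linear in $\xi$ is $-48\,\mathrm{Re}[\xi P_{32}(v)]$. Hence $(\nabla_{Jv}H)(v)=48I$, which proves Eq. (3).

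If the rule holds, $\mathrm{Im}\,P_{32}(v)=0$ for all $v$. Since $P_{32}(iv)=iP_{32}(v)$, this forces $P_{32}=0$. The covariant derivative of the curvature at the origin is given by the fifth derivatives of $P_{32}$ and $P_{23}$, so it vanishes. The origin was arbitrary, so the metric is locally symmetric.

Conversely, suppose the metric is locally symmetric. The geodesic reflection $\iota$ at the origin is then a holomorphic isometry. Both $\mathcal K$ and $\mathcal K\circ\iota$ are potentials without purely holomorphic or antiholomorphic terms, so they are equal. Polarization gives $\langle\psi(\iota z)|\psi(\iota z')\rangle=\langle\psi(z)|\psi(z')\rangle$. Taking $z'=\iota z$ shows that a short geodesic centred at the origin has zero total phase. Its dynamical phase also vanishes, because $\iota$ preserves $A$ and reverses the geodesic. The origin was again arbitrary, so the rule holds. ∎
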